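\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\kk}{\Bbbk}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eqk}{=_{\kk^{\times}}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
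\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[The discriminant with noncentral invariants]{The discriminant of reflection Hopf algebras with noncentral invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ act as a reflection Hopf algebra on an Artin-Schelter regular domain $A$. We show that the discriminant of $A$ over $A^H$ is the $(\dim H)$-th power of the Jacobian, without assuming that $A^H$ is central or that $A$ is PI. To find the exponent, we prove that every inner faithful action of a semisimple cosemisimple Hopf algebra on a division algebra over an algebraically closed field is Hopf Galois. This answers a question of Cuadra, Etingof and Walton.
\end{abstract}

\maketitle

\section*{Introduction}

Discriminants over central subalgebras control automorphisms and cancellation for many PI algebras \cite{CPWZ, BZ}. Noncommutative invariant theory has a discriminant of its own. Let a semisimple Hopf algebra $H$ act homogeneously and inner faithfully on a Noetherian Artin-Schelter (AS) regular domain $A$. If $R:=A^H$ is again AS regular, then $H$ is said to act as a {\it reflection Hopf algebra} \cite{KKZ}. Kirkman and Zhang \cite{KZ} attached to such an action a Jacobian $\jj=\jj_{A,H}\in A$ and a discriminant $\delta=\delta_{A,H}\in R$, and compared the two kinds of discriminant for dual reflection groups with $R$ central. For arbitrary $H$, still with $R$ central in $A$, Zhu \cite[Theorem 4.5]{Zhu} proved that
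\begin{equation}\label{zhu}
d(A,R;\tr)\eqk \jj^{\,n},\qquad \sqrt{(d(A,R;\tr))}=\sqrt{(\delta)},
\end{equation}
where $n$ is the rank of $A$ over $R$. One has $n=\dim H$ if $A\#H$ is prime \cite[Proposition 1.5]{KWZ}, and Li and Zhu \cite[Theorem 1.4]{LZ} recently proved that $A\#H$ is prime when $A$ is PI. The centrality of $R$, however, already fails for the Kac-Palyutkin algebra acting on a quantum plane. In this paper we remove that hypothesis, and we do not assume that $A$ is PI.

Unless stated otherwise, the base field $\kk$ is algebraically closed of characteristic zero. (This loses nothing in the setting of \eqref{zhu}: there $A$ is finite over a central polynomial algebra, and it stays a Noetherian AS regular domain after extending scalars \cite{SZ}.) We write $m=\dim H$, and $t$ for the integral of $H$ with $\varepsilon(t)=1$. The notation $x\eqk y$ means $x\in\kk^\times y$. Our reference for Hopf algebras is \cite{Mon}.

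Put $\tr(a)=m\,(t\cdot a)$ for $a\in A$. This is the Hattori-Stallings trace used in \eqref{zhu} when $R$ is central, and it is $\sum_{g}g(a)$ when $H$ is a group algebra. Let $T=[\tr(y_ix_j)]$, where $\{y_i\}$ and $\{x_j\}$ are homogeneous bases of $A$ as a left and as a right $R$-module. The discriminant $d(A,R;\tr)$ is the determinant of $T$, taken in the sense of Dieudonn\'e if $R$ is not commutative (Definition \ref{def-disc}). Let $Q$ be the quotient division ring of $A$. Our main result is the following.

\begin{thm}[Theorem \ref{main}]\label{intro1}
Let $H$ act on $A$ as a reflection Hopf algebra.
\begin{enumerate}
\item $A$ is free of rank $m=\dim H$ over $R$ on each side.
\item For suitable bases, the matrix $T\jj^{-1}$ has finite order. Consequently
$$d(A,R;\tr)=\jj^{\,m}\quad\text{in } Q^\times/\kk^\times[Q^\times,Q^\times].$$
\item The annihilator of the $R$-module $\coker T$ is exactly $(\delta)$.
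\end{enumerate}
\end{thm}

For PI algebras we also obtain formulas for ordinary discriminants. Part (3) below contains \eqref{zhu} and sharpens its second half.

\begin{thm}[Theorem \ref{PI} and Corollary \ref{comm}]\label{intro2}
Let $H$ act on $A$ as a reflection Hopf algebra, and suppose that $A$ is PI.
\begin{enumerate}
\item The ideal $(\delta)$ of $R$ is semiprime.
\item Let $C\subseteq R$ be a graded polynomial algebra such that $C$ is central in $A$ and $A$ is finite over $C$ (such a $C$ exists). With $\nr_R$ the norm from $R$ to $C$,
$$d(A,C;\Tr_A)\eqk \nr_R(\jj^{\,m})\,d(R,C;\Tr_R)^m.$$
\item If $R$ is commutative, then $d(A,R;\tr)\eqk\jj^{\,m}$ in $R$, and $\sqrt{(d(A,R;\tr))}=(\delta)$.
\end{enumerate}
\end{thm}

The rank in Theorem \ref{intro1} comes from a general result, which answers \cite[Question 3.5]{CEW} affirmatively.

\begin{thm}[Theorem \ref{galois}]\label{intro3}
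Let $H$ be a semisimple cosemisimple Hopf algebra over an algebraically closed field of any characteristic, acting inner faithfully on a division algebra $D$. Then $D\#H$ is simple, $[D:D^H]=\dim H$, and $D^H\subseteq D$ is $H^*$-Galois.
\end{thm}

Thus $A\#H$ is prime for every inner faithful action of such an $H$ on an Ore domain $A$. Finally, we show that a central fixed ring occurs only for twists of the classical situation.

\begin{thm}[Theorem \ref{central}]\label{intro4}
Let $H$ act on $A$ as a reflection Hopf algebra with $R$ central in $A$. Then $(H,A)$ is a Drinfeld twist of a finite reflection group acting on a commutative polynomial algebra, and $\jj$ and $\delta$ are the Jacobian and the discriminant of that group.
\end{thm}

The paper is arranged as follows. Section \ref{s1} collects known results and defines the discriminant. Theorem \ref{intro3} is proved in Section \ref{s2}, and Theorem \ref{intro1} in Section \ref{s3}. Sections \ref{s4} and \ref{s5} treat PI algebras and central invariants, respectively.

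\section{Preliminaries}\label{s1}

\subsection{Semisimple Hopf actions}

In characteristic zero a semisimple Hopf algebra is cosemisimple. Let $H$ be semisimple and cosemisimple, in any characteristic. Then $S^2=\id$, and $t$ is a scalar multiple of the regular character of $H^*$ \cite{LR, EG}. In particular,
\begin{equation}\label{cocomm}
\sum t_1\otimes t_2=\sum t_2\otimes t_1 .
\end{equation}
An action is {\it inner faithful} if no nonzero Hopf ideal acts as zero. An action of $H$ on an Ore domain extends to its quotient division ring \cite[Theorem 2.2]{SVO}.

\begin{lem}\label{known}
Let $H$ be semisimple, and let the division algebra $D$ be an $H$-module algebra.
\begin{enumerate}
\item $D\#H$ is semisimple Artinian \cite[Theorem 7.4.2]{Mon}. The dimension of $D$ over the division algebra $D^H$ is at most $m$ on each side \cite[Corollary 2.3]{BCF}.
\item If $D\#H$ is simple, then $D^H\subseteq D$ is $H^*$-Galois and $[D:D^H]=m$ on each side \cite[Theorem 8.3.7]{Mon}.
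\end{enumerate}
\end{lem}

\subsection{Reflection Hopf algebras}

Let $H$ act on $A$ as a reflection Hopf algebra, and let $R=A^H$. For a character $\eta$ of $H$, put $A^\eta=\{a\in A\mid h\cdot a=\eta(h)a \text{ for all } h\}$. Let $\chi=\hdet^{-1}$ be the inverse of the homological determinant. Let $s$ be its order in the group of characters of $H$; it divides $m$ by the Nichols-Zoeller theorem.

\begin{thm}[{\cite[Lemma 3.3]{KKZ}, \cite[Corollary 2.5 and Theorem 3.8]{KZ}}]\label{KZ}
\leavevmode
\begin{enumerate}
\item $R$ is Noetherian, and $A$ is graded free of finite rank over $R$ on each side.
\item There are nonzero homogeneous elements $\jj$ and $\fa$, the {\it Jacobian} and the {\it reflection arrangement}, with $A^\chi=\jj R=R\jj$ and $A^{\chi^{-1}}=\fa R=R\fa$. The {\it discriminant of the action} is $\delta:=\fa\jj\eqk\jj\fa$.
\item $\deg\jj$ is the degree $\ell$ of the polynomial $h_A/h_R$, the quotient of the Hilbert series.
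\end{enumerate}
\end{thm}

Thus $\jj^s\in R$, the ideal $(\delta)$ equals $\delta R=R\delta$, and $\ell$ is the largest degree in a homogeneous $R$-basis of $A$.

Let $K\subseteq Q$ be the quotient division rings of $R\subseteq A$. For $0\ne a\in A$, the left $R$-modules $Aa$ and $A$ have the same rank, so $Aa\cap R\neq0$. Hence $Q=KA$, and similarly $Q=AK$. So an $R$-basis of $A$ is a $K$-basis of $Q$, on either side. Applying $t$ shows that $Q^H=K$.

\subsection{Discriminant over a noncentral subring}

For a division algebra $D$ over $\kk$, put $\overline{D}=D^\times/\kk^\times[D^\times,D^\times]$. The Dieudonn\'e determinant gives a homomorphism $\Det_D\colon \mathrm{GL}_n(D)\to\overline D$. It is natural in $D$, and it sends a triangular matrix to the product of its diagonal entries.

\begin{defn}\label{def-disc}
Define the $K$-bimodule map $\tr\colon Q\to K$ by $\tr(q)=m\,(t\cdot q)$. Let $\{y_i\}$ and $\{x_j\}$ be homogeneous bases of ${}_RA$ and $A_R$, and let $T=[\tr(y_ix_j)]$. The {\it discriminant} of $A$ over $R$ is
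$$d(A,R;\tr)=\Det_K(T)\in\overline K .$$
We write $\coker T$ for the quotient of the left $R$-module of row vectors by the span of the rows of $T$.
\end{defn}

The matrix $T$ is invertible over $K$, since $\tr(qQ)\ne0$ for $q\neq0$. If homogeneous bases are ordered by degree, then a change of basis is block triangular with diagonal blocks over $\kk$. So neither $d(A,R;\tr)$ nor $\coker T$ depends on the bases. When $R$ is commutative, $d(A,R;\tr)$ is the element $\det T\in R$, up to a nonzero scalar. When $R$ is central, Lemma \ref{tower} with $C=R$ shows that it is the discriminant in \eqref{zhu}.

\section{Hopf actions on division algebras}\label{s2}

In this section only, $\kk$ is algebraically closed of any characteristic, and $H$ is semisimple and cosemisimple.

As in \cite{LZ}, we obtain primeness by showing that the central idempotents of the smash product lie in $H$. Li and Zhu deduce this from the grading, after using the structure of homologically homogeneous PI rings. We use instead a form of Ocneanu rigidity \cite{ENO}, for which we give the usual open orbit argument; compare \cite{EW}.

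\begin{lem}\label{rigid}
Let $\Omega\supseteq\kk$ be an algebraically closed field. Let $B$ be a finite-dimensional semisimple $\Omega$-algebra which is an $H$-module algebra, with $H$ acting $\Omega$-linearly. Then $B\cong B_0\otimes\Omega$ as $H$-module $\Omega$-algebras, for some $H$-module algebra $B_0$ over $\kk$.
\end{lem}

\begin{proof}
Choose a separability idempotent $e\in B\otimes_\Omega B$. This means that $be=eb$ for all $b\in B$, and that multiplication sends $e$ to $1$. Let $H$ act diagonally. By \eqref{cocomm} and $S^{-1}=S$,
$$b(t\cdot e)=\sum t_2\cdot\big((S(t_1)\cdot b)\,e\big)=\sum t_1\cdot\big(e\,(S(t_2)\cdot b)\big)=(t\cdot e)b .$$
Multiplication sends $t\cdot e$ to $t\cdot1=1$. So we may assume that $e=\sum e'\otimes e''$ is $H$-invariant.

Since $H$ is split semisimple, $B=W\otimes\Omega$ as an $H$-module, for some $H$-module $W$. Let $X$ be the closed $\kk$-subscheme of $\Hom_H(W\otimes W,W)$ defined by the associativity equations. The product of $B$ is a point $\mu\in X(\Omega)$. Let $O$ be its orbit under the algebraic group of $H$-linear automorphisms of the $\Omega$-space $B$.

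The tangent space $T_\mu X_\Omega$ consists of the $H$-linear Hochschild $2$-cocycles $f\colon B\otimes_\Omega B\to B$. The subspace $T_\mu O$ contains the coboundaries of the $H$-linear maps $B\to B$. Given such a cocycle $f$, put $g(a)=\sum e'f(e'',a)$. Then $g$ is $H$-linear, and
\begin{align*}
ag(b)-g(ab)+g(a)b&=\sum e'\big(f(e''a,b)-f(e'',ab)+f(e'',a)b\big)\\
&=\sum e'e''f(a,b)=f(a,b).
\end{align*}
Hence $T_\mu O=T_\mu X_\Omega$. Since $O$ is smooth and locally closed, it contains a neighborhood of $\mu$ in $X(\Omega)$. Since $\kk$ is algebraically closed, $X(\kk)$ is Zariski dense in $X(\Omega)$. So $O$ contains a point $\mu_0\in X(\kk)$, and we take $B_0=(W,\mu_0)$. The unit of $B_0\otimes\Omega$ is the unique solution of a linear system over $\kk$, so it lies in $B_0$.
\end{proof}

\begin{lem}\label{idem}
Let the division algebra $D$ be an $H$-module algebra. Then every central idempotent of $D\#H$ lies in $H$.
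\end{lem}

\begin{proof}
Let $E$ be the centralizer of $D^H$ in $D$. The action of $H$ commutes with left and right multiplication by $D^H$, so $E$ is an $H$-stable division subalgebra (as observed in the proof of \cite[Proposition 3.3]{CEW}). Its invariants $F=E\cap D^H$ form a central subfield of $E$, and $[E:F]\le m$ by Lemma \ref{known}.

Let $\Omega$ be an algebraic closure of $F$, and put $B=E\otimes_F\Omega$. We claim that $B$ is semisimple. This is clear in characteristic zero. In general, $E$ is a simple $E\#H$-module with endomorphism ring $F$, so $E\#H\to\End_F(E)$ is onto. Hence $B$ has no proper nonzero $H$-stable ideal. By \cite[Theorem 0.5]{SVO}, the smash product of a Noetherian $H$-semiprime algebra with a semisimple $H$ is semiprime. So $B\#H$ is semisimple. Since $H^*$ is semisimple, so is $(B\#H)\#H^*\cong M_m(B)$, and the claim follows. By Lemma \ref{rigid} we may identify $B$ with $B_0\otimes\Omega$.

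Now let $c=\sum c_i\#h_i$ be a central idempotent of $D\#H$, where $\{h_i\}$ is a basis of $H$. The elements of $D^H$ commute with $H$ and with $c$, so every $c_i$ lies in $E$. Thus $c$ is a central idempotent of $E\#H$, and therefore of
$$(E\#H)\otimes_F\Omega=(B_0\#H)\otimes\Omega .$$
The center of $B_0\#H$ is a product of finite-dimensional local algebras with residue field $\kk$. These stay local after tensoring with $\Omega$, so $c\in B_0\#H$. Hence each $c_i$ lies in $B_0$, and is algebraic over $\kk$. But $c_i$ also lies in the division algebra $E$, and $\kk$ is algebraically closed. So $c_i\in\kk$.
\end{proof}

\begin{thm}\label{galois}
Let $H$ act inner faithfully on a division algebra $D$. Then $D\#H$ is simple, $D^H\subseteq D$ is $H^*$-Galois, and $[D:D^H]=\dim H$ on each side.
\end{thm}

\begin{proof}
Since $D\#H$ is semisimple, the annihilator of its simple module $D$ is generated by $1-c$ for some central idempotent $c$. By Lemma \ref{idem}, $c\in H$. Hence $I:=\Ann_H(D)$ equals $H(1-c)$.

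Write $\Delta(c)=\sum c_{(1)}\otimes c_{(2)}$. Since $c$ commutes with every $a\in D$, we have $\sum(c_{(1)}\cdot a)\otimes c_{(2)}=a\otimes c$. Therefore
$$\Delta(c)\cdot(a\otimes b)=a\otimes(c\cdot b)=a\otimes b\qquad(a,b\in D).$$
It follows that
$$\Delta(I)\subseteq\Ann_{H\otimes H}(D\otimes D)=I\otimes H+H\otimes I.$$
Also $\varepsilon(I)=0$, because $I\cdot1=0$. A biideal of a finite-dimensional Hopf algebra is a Hopf ideal. So $I=0$ by inner faithfulness, and $c=1$. Thus the Artinian ring $D\#H$ has a faithful simple module, and it is simple. The rest follows from Lemma \ref{known}.
\end{proof}

\begin{cor}\label{prime}
Let $H$ act inner faithfully on an Ore domain $A$. Then $A\#H$ is prime, and $H$ acts faithfully on $A$.
\end{cor}

\begin{proof}
Let $Q$ be the quotient division ring of $A$. Then $A\#H$ is an order in the simple Artinian ring $Q\#H$, so it is prime. Its nonzero left ideal $(A\#H)t\cong A$ is therefore a faithful module.
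\end{proof}

\begin{rk}
For Ore domains, this proves the conjecture in \cite[Section 1]{FKMW} that inner faithful actions on AS regular algebras are faithful. It also shows that, over our base field, the primeness hypothesis in \cite[Propositions 1.5 and 1.8, Theorem 3.5]{KWZ} holds for all inner faithful actions. Algebraic closedness is needed in Theorem \ref{galois}: the group $A_5\subset \mathrm{SO}(3)$ acts faithfully on the real quaternions, which have dimension $4$ over the invariants.
\end{rk}

\section{Discriminant of reflection Hopf algebras}\label{s3}

From now on $\kk$ has characteristic zero, and $H$ acts on $A$ as a reflection Hopf algebra. For central $R$, Zhu showed that $\jj$ is a different of $A$ over $R$ \cite[Lemma 4.4]{Zhu}. We first extend this to arbitrary $R$. Let $p\in H$ be the primitive central idempotent with $\chi(p)=1$, so that $p\cdot A=A^\chi$.

\begin{lem}\label{shift}
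Let $0\neq u\in A^\chi$ and $q\in Q$. Then $p\cdot(uq)=u\,(t\cdot q)$ and $p\cdot(qu)=(t\cdot q)\,u$. In particular, conjugation by $u$ commutes with $\tr$.
\end{lem}

\begin{proof}
We have $h\cdot(uq)=u\,(\Xi(h)\cdot q)$, where $\Xi(h)=\sum\chi(h_1)h_2$. The map $\Xi$ is an algebra automorphism of $H$ with $\varepsilon\Xi=\chi$, so $\Xi(p)=t$. The second formula is proved in the same way. Together they give $u\,(t\cdot q)=p\cdot(uq)=(t\cdot(uqu^{-1}))\,u$.
\end{proof}

\begin{lem}\label{different}
We have $\{q\in Q\mid \tr(qA)\subseteq R\}=\jj^{-1}A$, and the map
$$\jj^{-1}A\longrightarrow\Hom(A_R,R_R),\qquad q\mapsto\tr(q\,-),$$
is an isomorphism of $R$-$A$-bimodules.
\end{lem}

\begin{proof}
Put $N=\Hom(A_R,R_R)$. It is a graded right $A$-module whose lowest degree is $-\ell$. Let $L_\bullet$ be the minimal free resolution of $\kk_A$, and let $n$ be its length. Since $A_R$ is free, $L_\bullet$ is also a free resolution of $\kk_R$. Since $A$ is AS regular, $\Hom_A(L_\bullet,A)$ is a free resolution of ${}_A\kk$, up to shifts. From
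$$N\otimes_A\Hom_A(L_\bullet,A)\cong\Hom_A(L_\bullet,N)\cong\Hom_R(L_\bullet,R)$$
we get $\Tor^A_{n-i}(N,\kk)\cong\Ext^i_R(\kk,R)$ for all $i$. As $R$ is AS regular, these spaces have total dimension one. By the graded Nakayama lemma $\Tor_0^A(N,\kk)\ne0$, so $\Tor_1^A(N,\kk)=0$. Hence $N$ is a free $A$-module of rank one, generated by any nonzero element of degree $-\ell$.

Put $\theta(a)=\tr(\jj^{-1}a)$ for $a\in A$. By Lemma \ref{shift}, $\jj\,\theta(a)=m\,(p\cdot a)\in\jj R$. So $\theta\in N$. It is nonzero of degree $-\deg\jj=-\ell$, hence it generates $N$. Thus every element of $N$ is $\tr(q\,-)$ for some $q\in\jj^{-1}A$. Finally, an element $q\in Q$ is determined by the restriction of $\tr(q\,-)$ to $A$, because $Q=AK$ and $\tr(qQ)\neq0$ for $q\ne0$.
\end{proof}

Let $\phi$ be the automorphism $r\mapsto\jj^{-1}r\jj$ of $R$, extended to $K$.

\begin{thm}\label{main}
Let $H$ act on $A$ as a reflection Hopf algebra.
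\begin{enumerate}
\item $A$ is free of rank $m=\dim H$ over $R$ on each side.
\item For every homogeneous basis of $A_R$ there is a homogeneous basis of ${}_RA$ such that $(T\jj^{-1})^s=I_m$. Equivalently,
\begin{equation}\label{factor}
T\,\phi(T)\cdots\phi^{s-1}(T)=\jj^{s}I_m .
\end{equation}
The image of $d(A,R;\tr)$ in $\overline Q$ is $\jj^{\,m}$.
\item $\coker T\cong\jj^{-1}A/A$ as left $R$-modules, and $\Ann_R(\coker T)=(\delta)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{KZ}, $A$ is free on each side, of rank $[Q:K]$. This rank is $m$ by Theorem \ref{galois}.

(2) Let $x_1,\dots,x_m$ be a homogeneous basis of $A_R$. By Lemma \ref{different}, the left $R$-module $\jj^{-1}A$ has a homogeneous basis $z_1,\dots,z_m$ with $[\tr(z_ix_j)]=I_m$. Every $q\in\jj^{-1}A$ then satisfies $q=\sum_j\tr(qx_j)z_j$. Since $\jj R=R\jj$, the elements $y_i=\jj z_i$ form a homogeneous basis of ${}_RA$. Regard $y=(y_i)$ and $z=(z_i)$ as columns. Taking $q=y_i$ gives
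\begin{equation}\label{eigen}
y=Tz=My,\qquad\text{where } M:=T\jj^{-1}\in M_m(Q).
\end{equation}
Hence $M^sy=y$. The matrix
$$M^s=T\,\phi(T)\cdots\phi^{s-1}(T)\,\jj^{-s}$$
has entries in $K$, because $\jj^s\in R$. The $y_i$ are left linearly independent over $K$, so $M^s=I_m$.

The polynomial $X^s-1$ has distinct roots, all in $\kk$. So $M$ is conjugate in $\mathrm{GL}_m(Q)$ to a diagonal matrix over $\kk$, and $\Det_Q(M)=1$ in $\overline Q$. Therefore $\Det_Q(T)=\Det_Q(M)\Det_Q(\jj I_m)=\jj^{\,m}$.

(3) By \eqref{eigen}, $T$ expresses a basis of ${}_RA$ in terms of a basis of $\jj^{-1}A$. So $\coker T\cong\jj^{-1}A/A$. An element $r\in R$ annihilates this module if and only if $r\jj^{-1}\in A$. Now $H$ acts on $r\jj^{-1}=r\jj^{-s}\jj^{s-1}$ by the character $\chi^{-1}$. So this condition says that $r\jj^{-1}\in A^{\chi^{-1}}=R\fa$, that is, $r\in R\fa\jj=(\delta)$.
\end{proof}

\section{Discriminant of PI algebras}\label{s4}

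In this section we assume in addition that $A$ is PI. By \cite{SZ}, $A$ is a maximal order and is finite over its center $Z$. So $Z$ is an affine integrally closed domain. Under these conditions $Z$ is integral over $Z\cap R$ \cite[Theorem 3.1]{Et}. By the Artin-Tate lemma and Noether normalization, there is a graded polynomial algebra $C\subseteq Z\cap R$ over which $A$ is finite. Fix any such $C$.

Both $A$ and $R$ are graded free Frobenius $C$-algebras, by \cite[Lemma 2.13]{Zhu}. Let $\Tr_A(a)$ and $\nr_A(a)$ be the trace and the determinant of left multiplication $a_L$ on the $C$-module $A$. Define $\Tr_R$ and $\nr_R$ in the same way. These maps extend to $Q$ and $K$ by localization. The ordinary discriminant $d(A,C;\Tr_A)$ is $\det[\Tr_A(a_ia_j)]$ for a $C$-basis $\{a_i\}$ of $A$, and likewise for $R$. Since $A\cong R^m$ as a left $R$-module,
\begin{equation}\label{restrict}
\Tr_A(r)=m\Tr_R(r),\qquad \nr_A(r)=\nr_R(r)^m\qquad(r\in R).
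\end{equation}

\begin{lem}\label{tower}
$\Tr_A=\Tr_R\circ\tr$.
\end{lem}

\begin{proof}
As in \cite[Lemma 4.3]{Zhu}, the trace is $H$-invariant. Indeed, $(h\cdot a)_L=\sum h_1\circ a_L\circ S(h_2)$ as $C$-linear operators on $A$, and $\sum S(h_2)h_1=\varepsilon(h)$ because $S^2=\id$. Hence $\Tr_A(a)=\Tr_A(t\cdot a)=m\Tr_R(t\cdot a)$ by \eqref{restrict}.
\end{proof}

Put $A^\vee=\{q\in Q\mid\Tr_A(qA)\subseteq C\}$ and $R^\vee=\{q\in K\mid\Tr_R(qR)\subseteq C\}$.

\begin{lem}\label{normal}
There is a homogeneous normal element $\omega$ of $R$ with $R^\vee=\omega^{-1}R$. The element $w:=\jj\omega$ is normal in $A$, and $A^\vee=w^{-1}A$.
\end{lem}

\begin{proof}
The trace form identifies $R^\vee$ with $\Hom_C(R,C)$, which is a graded free right $R$-module of rank one. Since $1\in R^\vee$, we get $R^\vee=\omega^{-1}R$ with $\omega\in R$ homogeneous. By Lemmas \ref{tower} and \ref{different},
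$$q\in A^\vee\iff\tr(qA)\subseteq\omega^{-1}R\iff\omega q\in\jj^{-1}A .$$
So $A^\vee=w^{-1}A$. The form $\Tr_A$ is symmetric, so $A^\vee$ is also a left $A$-module. This gives $wAw^{-1}\subseteq A$, and equality holds by counting dimensions in each degree. The same argument shows that $\omega$ is normal in $R$.
\end{proof}

\begin{thm}\label{PI}
Let $H$ act on $A$ as a reflection Hopf algebra, and suppose that $A$ is PI.
\begin{enumerate}
\item $d(A,R;\tr)^s=\jj^{\,ms}$ in $\overline K$. In particular, the reduced norms over the division algebra $K$ satisfy $\Nrd(T)\eqk\Nrd(\jj^{\,m})$.
\item $d(A,C;\Tr_A)\eqk\nr_R(\jj^{\,m})\,d(R,C;\Tr_R)^m$.
\item The ideal $(\delta)$ of $R$ is semiprime.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{normal}, $\sigma(a)=w^{-1}aw$ is a graded automorphism of $A$. Since $w\in A^\chi$, Lemma \ref{shift} shows that $\sigma$ commutes with $\tr$, so it preserves $R$. Thus $\sigma(T)$ is the matrix of Definition \ref{def-disc} for the bases $\{\sigma(y_i)\}$ and $\{\sigma(x_j)\}$. Hence $\sigma$ fixes $\Det_K(T)$.

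On $K$ we have $\sigma(r)=\omega^{-1}\phi(r)\omega$, so $\sigma$ and $\phi$ induce the same automorphism of $\overline K$. Applying $\Det_K$ to \eqref{factor} now gives the first assertion. The reduced norm factors through the Dieudonn\'e determinant. So the $s$-th power of $\Nrd(T)/\Nrd(\jj^{\,m})$ lies in $\kk^\times$, and hence so does the quotient itself.

(2) The matrix $[\Tr_A(a_ia_j)]$ expresses the basis $\{a_i\}$ of $A$ in terms of the dual basis of $A^\vee$. Since $\{w^{-1}a_i\}$ is another basis of $A^\vee$, we have $d(A,C;\Tr_A)\eqk\nr_A(w)$; compare \cite[Lemma 1.8]{Zhu}. Likewise $d(R,C;\Tr_R)\eqk\nr_R(\omega)$. By \eqref{restrict}, $\nr_A(\omega)=\nr_R(\omega)^m$ and $\nr_A(\jj)^m=\nr_R(\jj^{\,m})^m$. The last equation gives $\nr_A(\jj)\eqk\nr_R(\jj^{\,m})$. Now use $w=\jj\omega$.

(3) We adapt the classical computation of a tame different. Let $\pi$ be a prime element of $C$, and let a subscript $\pi$ denote localization at the prime ideal $\pi C$. For a finite-dimensional algebra over a field of characteristic zero, the Jacobson radical is the kernel of the regular trace form. Applying this to $A_\pi/\pi A_\pi$ and $R_\pi/\pi R_\pi$ gives
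\begin{equation}\label{rad}
\mathfrak r:=\rad A_\pi=A_\pi\cap\pi A^\vee_\pi,\qquad \rad R_\pi=R_\pi\cap\pi R^\vee_\pi .
\end{equation}

We claim that $\pi A^\vee_\pi\subseteq A_\pi$. If not, the right $A_\pi$-module $(\pi A^\vee_\pi+A_\pi)/A_\pi$ is nonzero and of finite length. So there is $q\in\pi A^\vee_\pi\setminus A_\pi$ with $q\mathfrak r\subseteq A_\pi$. By \eqref{rad}, $q\mathfrak r\subseteq\mathfrak r$. This is impossible, because $A_\pi$ is a maximal order.

Thus $\pi w^{-1}\in A_\pi$. Since $R^\vee=R\omega^{-1}$, we obtain from \eqref{rad} that
$$(\rad R_\pi)\,\jj^{-1}\subseteq\pi R_\pi\,\omega^{-1}\jj^{-1}=R_\pi\,\pi w^{-1}\subseteq A_\pi .$$
By Theorem \ref{main}(3) and localization, this means that $\rad R_\pi\subseteq\delta R_\pi$. So $R_\pi/\delta R_\pi$ is semisimple or zero.

Now let $I$ be an ideal of $R$ with $I^2\subseteq(\delta)$. Then $I\subseteq\delta R_\pi$ for every $\pi$. Since $\delta R$ is a free $C$-module, $\bigcap_\pi\delta R_\pi=\delta R$. Hence $I\subseteq(\delta)$.
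\end{proof}

\begin{cor}\label{comm}
Let $H$ act on $A$ as a reflection Hopf algebra, and suppose that $R$ is commutative. Then, in $R$,
$$d(A,R;\tr)\eqk\jj^{\,\dim H}\qquad\text{and}\qquad\sqrt{(d(A,R;\tr))}=(\delta).$$
\end{cor}

\begin{proof}
The algebra $A$ embeds in $\End(A_R)\cong M_m(R)$, so it is PI. The first formula is Theorem \ref{PI}(1). The determinant $\det T$ annihilates $\coker T$, so $\delta$ divides $\det T$ by Theorem \ref{main}(3). Since $\delta$ also annihilates $\coker T$, we have $\delta I_m=UT$ for some $U\in M_m(R)$. So $\det T$ divides $\delta^m$. Finally, $(\delta)$ is a radical ideal by Theorem \ref{PI}(3).
\end{proof}

\begin{ex}
The Kac-Palyutkin algebra $H_8$ acts as a reflection Hopf algebra on $A=\kk\langle u,v\rangle/(vu-\sqrt{-1}\,uv)$. The fixed ring is $R=\kk[e_1,e_2]$, where $e_1=u^2+v^2$ and $e_2=u^2v^2$; see \cite[Example 4.2]{KZ} and \cite[Section 2]{FKMW}. The element $e_1$ is not central, so \eqref{zhu} does not apply. Here $\jj\eqk\fa\eqk uv(u^2-v^2)$, and Corollary \ref{comm} gives
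$$\delta\eqk e_2(e_1^2-4e_2),\qquad d(A,R;\tr)\eqk e_2^4(e_1^2-4e_2)^4 .$$
\end{ex}

\begin{rk}
Two refinements are not proved here. If $R$ is not commutative, we do not know whether the equality $d(A,R;\tr)=\jj^{\,m}$ always holds already in $\overline K$; for PI algebras it does so up to $s$-torsion. If $A$ is not PI, we do not know whether $(\delta)$ is always semiprime.
\end{rk}

\section{Reflection Hopf algebras with central invariants}\label{s5}

A {\it twist} of $H$ is an invertible element $J\in H\otimes H$ such that
$$(\Delta\otimes\id)(J)\,(J\otimes1)=(\id\otimes\Delta)(J)\,(1\otimes J)$$
and $(\varepsilon\otimes\id)(J)=(\id\otimes\varepsilon)(J)=1$. The Hopf algebra $H^J$ is the algebra $H$ with coproduct $J^{-1}\Delta(-)J$. If $B$ is an $H$-module algebra, let $B_J$ be $B$ with the product obtained by applying $J$ to $B\otimes B$ and then multiplying. It is an $H^J$-module algebra, and twisting by $J^{-1}$ recovers $(H,B)$.

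Twisted group algebras are known to act on division algebras finite over their centers \cite{CE}. The next theorem goes in the opposite direction. For a reflection group $G\subset\mathrm{GL}(V)$ and a reflecting hyperplane $U$, let $e_U$ be the order of the pointwise stabilizer of $U$. Let $\alpha_U\in V$ be an eigenvector on which this stabilizer acts nontrivially.

\begin{thm}\label{central}
Let $H$ act on $A$ as a reflection Hopf algebra, and suppose that $R$ is central in $A$. Then there are a twist $J$ of $H$, a positively graded space $V$ and a finite reflection group $G$ of graded automorphisms of $V$ such that
$$H^J=\kk G\qquad\text{and}\qquad A_J=\Sym(V).$$
Moreover, with the products taken in $\Sym(V)$,
$$\jj\eqk\prod_U\alpha_U^{e_U-1},\qquad\delta\eqk\prod_U\alpha_U^{e_U},\qquad d(A,R;\tr)\eqk\prod_U\alpha_U^{(e_U-1)|G|}.$$
\end{thm}

\begin{proof}
Here $K$ is a central subfield of $Q$, and $K\subseteq Q$ is $H^*$-Galois by Theorem \ref{galois}. Let $\Omega$ be an algebraic closure of $K$. By Lemma \ref{rigid}, we may identify $Q\otimes_K\Omega$ with $B\otimes\Omega$ for an $H$-module algebra $B$ over $\kk$. The extension $\kk\subseteq B$ is $H^*$-Galois, since it becomes so over $\Omega$. Such an extension has a normal basis \cite{KC}, so $B$ is a crossed product $\kk\#_\tau H^*$ \cite[Theorems 8.2.4 and 7.2.2]{Mon}. Regard the cocycle $\tau$ as an element of $H\otimes H$. Then $J=\tau^{-1}$ is a twist, and $B_J=(H^J)^*$ with the regular action.

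Let $G$ be the group of grouplike elements of $H^J$. Every $H$-linear endomorphism of $(H^J)^*$ is the transpose of left multiplication by some $g\in H^J$. It is an algebra automorphism exactly when $g\in G$. Twisting does not change the $H$-linear algebra automorphisms, and $H^J\otimes\Omega$ has the same grouplike elements as $H^J$. So every automorphism of the $H$-module $\Omega$-algebra $B\otimes\Omega$ comes from $G$. By the Nichols-Zoeller theorem, the subalgebra $B^G$ fixed by these automorphisms has dimension $m/|G|$.

Let $\gamma\in\Gal(\Omega/K)$. The automorphism $\id_Q\otimes\gamma$ of $Q\otimes_K\Omega$ and the automorphism $\id_B\otimes\gamma$ of $B\otimes\Omega$ are both $H$-linear and $\gamma$-semilinear. So they differ by an element of $G$. Hence $\id_Q\otimes\gamma$ fixes $B^G$ pointwise for every $\gamma$, and $B^G\subseteq Q$. A finite-dimensional $\kk$-subalgebra of the division algebra $Q$ equals $\kk$. Therefore $|G|=m$, that is, $H^J=\kk G$.

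It follows that $P:=A_J$ is a subalgebra of $(\kk G)^*\otimes\Omega$, so it is commutative. It is connected graded and finite over $P^G=R$. The minimal free resolution of $\kk$ over $A$ can be chosen $H$-equivariantly, with terms $A\otimes V_i$ for graded $H$-modules $V_i$. Twisting is a monoidal equivalence, so it turns this into a finite free resolution of $\kk$ over $P$. Hence $P$ is a polynomial algebra, and $P=\Sym(V)$ for a $G$-stable graded space $V$ of generators. The group $G$ acts faithfully by Corollary \ref{prime}, and $P^G=R$ is a polynomial algebra. By the Shephard-Todd theorem, $G$ is a reflection group.

The algebras $A$ and $P$ coincide as graded $H$-modules and as $R$-modules. By the proof of Lemma \ref{different}, the degree $\ell$ part of $A/AR_{>0}$ is one-dimensional. It is spanned by the image of $\jj_{A,H}$, and also by the image of $\jj_{P,\kk G}$, since each of these generates a direct summand of the $R$-module $A$. So the two Jacobians have the same character, and they agree up to a scalar. Twisting does not change the group of characters, so the two reflection arrangements agree as well. The products in $A$ and in $P$ of two elements on which $H$ acts by characters differ only by a nonzero scalar. The displayed formulas now follow from Corollary \ref{comm} and the classical formulas $\jj_{P,\kk G}\eqk\prod_U\alpha_U^{e_U-1}$ and $\fa_{P,\kk G}\eqk\prod_U\alpha_U$ \cite[Chapter 6]{OT}.
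\end{proof}

\end{document}
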